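\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Criticality of doubly periodic Ising models]{A short proof of the criticality criterion for the Ising model on doubly periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimasoni and Duminil-Copin proved that the Ising model on a planar doubly periodic graph is critical exactly when the null-homologous even subgraphs of the quotient graph carry half of the total weight. We give a short, self-contained proof, made of one Pfaffian expansion and two finite-volume differential inequalities. It uses no Harnack curves, no sharpness theorem and no result on infinite clusters.
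\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Kramers and Wannier~\cite{KW} located the critical point of the square-lattice Ising model by self-duality. A general periodic graph is not self-dual, yet its critical point still solves an explicit algebraic equation~\cite{CD}. The purpose of this note is to derive that equation from textbook facts about finite graphs.

Let $\cG$ be a locally finite graph embedded in the plane, with coupling constants $J_e>0$, both invariant under a rank two lattice of translations. The quotient $G$ is a finite graph in a flat torus. We assume that it is \emph{non-degenerate}, meaning that its faces are discs. Loops and multiple edges are allowed. The dual graphs $\cG^*$ and $G^*$ satisfy the same assumptions, and we identify each edge with its dual. We set $J_{\min}=\min_eJ_e$.

Given spins $\sigma_v=\pm1$, write $\sigma_e=\sigma_u\sigma_v$ for an edge $e=uv$. For a finite set $\Lambda$ of vertices of $\cG$, let $E_\Lambda$ be the set of edges with at least one endpoint in $\Lambda$. The Ising measure $\langle\cdot\rangle^+_{\Lambda,\beta}$ gives weight $\exp(\beta\sum_{e\in E_\Lambda}J_e\sigma_e)$ to each configuration equal to $+1$ outside $\Lambda$. \emph{Griffiths' inequalities}~\cite[Chapter~3]{FV} state that, with nonnegative couplings and free or $+$ boundary conditions, the expectation of a product of spins is nonnegative and nondecreasing in the couplings. They imply that $\langle\sigma_v\rangle^+_{\Lambda,\beta}$ decreases to a limit $m_\beta(v)$ as $\Lambda$ exhausts $\cG$. The \emph{critical inverse temperature} $\beta_c$ is the threshold such that $m_\beta$ vanishes everywhere for $\beta<\beta_c$ and is positive everywhere for $\beta>\beta_c$.

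\subsection{High- and low-temperature expansions}

Put
\[
x_e=\tanh(\beta J_e),\qquad x_e^*=e^{-2\beta J_e},\qquad x(\gamma)=\prod_{e\in\gamma}x_e .
\]
For a finite graph $H$, let $\cE(H)$ be the family of its \emph{even subgraphs}, that is, of edge sets with even degree at every vertex. Let $\cE_{uv}(H)$ be the family of edge sets with odd degree exactly at $u$ and $v$, with $\cE_{uu}(H)=\cE(H)$. Since $e^{\beta J_e\sigma_e}$ is proportional to $1+x_e\sigma_e$, the two-point function on $H$ with free boundary conditions is
\begin{equation}\label{eq:high}
\langle\sigma_u\sigma_v\rangle_{H,x}=\frac1{Z(H,x)}\sum_{\gamma\in\cE_{uv}(H)}x(\gamma),
\qquad\text{where}\quad Z(H,x)=\sum_{\gamma\in\cE(H)}x(\gamma).
\end{equation}

We shall also reverse the couplings on a set of edges $\eta$, either for the model on $G$ or for the model in $\Lambda$ with $+$ boundary conditions. Let $\tau_e=-1$ for $e\in\eta$ and $\tau_e=1$ otherwise, and let $W(\sigma)=\{e:\sigma_e=-1\}$. In both cases the resulting partition function is
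\begin{equation}\label{eq:low}
Z^\eta:=\sum_\sigma\exp\Big(\beta\sum_eJ_e\tau_e\sigma_e\Big)=\Big(\prod_ee^{\beta J_e}\Big)\sum_\sigma x^*\big(\eta\,\triangle\,W(\sigma)\big).
\end{equation}

\subsection{Statement of the result}

Let $\cE_0(G)$ consist of the even subgraphs of $G$ whose homology class modulo $2$ is zero, in other words those with even winding in both directions of the torus. Let $\cE_1(G)$ consist of the other even subgraphs.

\begin{theorem}[Cimasoni and Duminil-Copin~\cite{CD}]\label{thm:main}
The equation
\begin{equation}\label{eq:main}
\sum_{\gamma\in\cE_0(G)}x(\gamma)=\sum_{\gamma\in\cE_1(G)}x(\gamma),\qquad x_e=\tanh(\beta J_e),
\end{equation}
has exactly one solution $\beta\in(0,\infty)$, and this solution is $\beta_c$.
\end{theorem}

For instance, on the square lattice with couplings $J_1,J_2$, the graph $G$ has one vertex and two loops, and~\eqref{eq:main} becomes $1=x_1+x_2+x_1x_2$.

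Here is the plan of the proof. At a solution $\beta_0$ of~\eqref{eq:main}, a certain matrix on the torus is singular. A null vector lifts to a bounded null vector in the plane, and this prevents spin correlations from decaying quickly. Equation~\eqref{eq:main} is invariant under duality, so the same holds for the dual model. Slow decay for the primal model gives $\beta_c\le\beta_0$, and slow decay for the dual model gives $\beta_c\ge\beta_0$.

Periodic couplings on $\mathbb Z^2$ were treated by Li~\cite{Li}. The general proof in~\cite{CD} detects a singularity of the free energy. It relies on a correspondence with bipartite dimers, on the Harnack property of their spectral curves~\cite{KO}, on sharpness of the phase transition~\cite{ABF}, and on the theorem that primal and dual infinite clusters cannot coexist~\cite{She}.

The closest earlier work is that of Lis~\cite{Lis19}. He showed that a bounded null vector of the Kac--Ward matrix forces slow decay, hence positive magnetization at all lower temperatures. He also pointed out~\cite[Section~6]{Lis19} that this applies to a doubly periodic graph and to its dual. Together with non-coexistence (\cite{She}, or~\cite[Theorem~1.5]{DRT}), this gives the simplest earlier proof known to us. Besides non-coexistence and uniqueness of the infinite cluster, that route needs the Kac--Ward formula on the torus~\cite{Cim}, the formula for the inverse Kac--Ward matrix~\cite{Lis14}, a duality for these matrices, and a random-current inequality of Duminil-Copin and Tassion~\cite{DT}.

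We keep Lis's null vector idea (Proposition~\ref{prop:null} and Lemma~\ref{lem:upper}), but need none of these inputs.
\begin{itemize}
\item The two Kac--Ward formulas are replaced by one expansion of a Pfaffian, in which the signs in the inverse are never computed (Lemma~\ref{lem:pf}). The matrix lives on Kasteleyn's terminal graph~\cite{Kas}, and the lemma is a weak form of results of Chelkak, Cimasoni and Kassel~\cite{CCK}.
\item Duality on the torus is needed only for a scalar, where it takes a few lines (Lemma~\ref{lem:dual}).
\item The exploration argument of~\cite{DT} is run with the FKG inequality in place of random currents (Lemma~\ref{lem:upper}); compare~\cite{MS}.
\item Non-coexistence is bypassed. If $\beta_c<\beta_0$, slow decay for the dual model is contradicted directly, in finite volume (Lemma~\ref{lem:lower}). This step adapts the surface tension bound of Lebowitz and Pfister~\cite{LP}, which uses Ginibre's duplicated spins~\cite{Gin}. The relevance of~\cite{LP} to dual correlations is remarked in~\cite[Section~4]{CD}.
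\end{itemize}
Apart from linear algebra and elementary topology of curves, we quote only Griffiths' inequalities, the FKG inequality and the Edwards--Sokal coupling.

\subsection*{Organization of the article}
Section~\ref{sec:matrix} introduces the matrix and expands its Pfaffian. Section~\ref{sec:null} deduces slow decay and establishes the duality. Theorem~\ref{thm:main} is proved in Section~\ref{sec:crit}.

\section{The terminal matrices}\label{sec:matrix}

We first deform the drawing of $G$. Stretch each vertex into a short horizontal segment, and draw the edges as disjoint smooth arcs that leave these segments vertically upwards, from distinct points called \emph{terminals}. Each edge thus has two terminals of its own. Join any two terminals of the same vertex by a half-circle below the segment; we take the segments so short that the half-circles cross no edge. Edges and half-circles are both called \emph{links}. This drawing lifts to $\cG$. A subgraph inherits the terminals of its edges and the links between them.

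Along an oriented link $l$, the tangent turns by an odd multiple $\rho(l)$ of $\pi$. Hence $s(l):=\sin(\rho(l)/2)$ equals $\pm1$, and changes sign when $l$ is reversed. For a half-circle run from left to right, $s(l)=1$.

\begin{definition}
Set $y(l)=s(l)$ if $l$ is a half-circle, and $y(l)=-s(l)/x_e$ if $l$ is the edge $e$. Let $H$ be $G$, $\cG$ or a finite subgraph of $\cG$. The \emph{terminal matrix} of $H$ is the antisymmetric matrix indexed by its terminals with entries
\[
A^H_{ab}=\sum_{l\colon a\to b}y(l).
\]
\end{definition}

\begin{lemma}\label{lem:pf}
\begin{enumerate}
\item[(i)] The matrix $A^G$ is singular if and only if~\eqref{eq:main} holds.
\item[(ii)] If $H$ is a finite subgraph of $\cG$, then $A^H$ is invertible, and for terminals $a,b$ at vertices $u,v$,
\[
\big|(A^H)^{-1}_{ab}\big|\le\langle\sigma_u\sigma_v\rangle_{H,x}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be $G$ or a finite subgraph of $\cG$, and let $E$ be its edge set. The Pfaffian of $A^H$ is a signed sum over the perfect matchings of the terminals by links. Group the matchings according to the set $\gamma$ of edges that they do \emph{not} use. The terminals of these edges are paired by half-circles, so $\gamma$ is even. At a vertex where $\gamma$ has degree $2k$, summing over the pairings gives the Pfaffian of the antisymmetric $2k\times2k$ matrix with all entries above the diagonal equal to $1$. This Pfaffian is $1$, by induction and expansion along the first row. It therefore equals its single term $(12)(34)\cdots$. So the total contribution of $\gamma$ is the term of the one matching $M_\gamma$ that pairs the terminals of $\gamma$ consecutively at each vertex. This term has modulus $x(\gamma)/x(E)$.

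We now compare its sign with that of $M_\emptyset$. The half-circles of $M_\gamma$ are disjoint, so $M_\gamma\triangle M_\emptyset$ is a union of disjoint simple closed $C^1$ curves, with total homology class that of $\gamma$. Orient such a curve, made of $n$ edges and $n$ half-circles, and let $\rho$ be its total turning. A cyclic shift of $2n$ terminals is an odd permutation. Switching the matching along the curve thus multiplies the sign by
\[
-\prod_l\operatorname{sign}y(l)=-(-1)^n\prod_ls(l)=-\prod_le^{i\rho(l)/2}=-e^{i\rho/2}.
\]
If the curve is contractible, then $\rho=\pm2\pi$ by Hopf's Umlaufsatz, and the factor is $+1$. Otherwise it lifts to a simple curve with $c(t+1)=c(t)+\lambda$ for some $\lambda\ne0$. The directions of the chords $c(t+h)-c(t)$, $0<h\le1$, deform the tangent direction into a constant. Hence $\rho=0$, and the factor is $-1$.

Disjoint non-contractible simple curves on the torus all have the same nonzero class modulo~$2$. Their number is therefore even exactly when $\gamma\in\cE_0(G)$, and
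\[
x(E)\Pf A^G=\pm\Big(\sum_{\gamma\in\cE_0(G)}x(\gamma)-\sum_{\gamma\in\cE_1(G)}x(\gamma)\Big).
\]
This proves (i), since $\det=\Pf^2$.

In the plane every curve is contractible, so $x(E)\,|\Pf A^H|=Z(H,x)>0$. The inverse of $A^H$ has zero diagonal. For $a\neq b$, Cramer's rule for Pfaffians gives $|(A^H)^{-1}_{ab}|=|\Pf A'|/|\Pf A^H|$, where $A'$ is $A^H$ with the rows and columns $a,b$ deleted. Expand $\Pf A'$ as above. The set $\gamma$ of unused edges now belongs to $\cE_{uv}(H)$, and each $\gamma$ that occurs contributes $\pm x(\gamma)/x(E)$. The triangle inequality and~\eqref{eq:high} give (ii).
\end{proof}

\section{Relation to spin correlations and duality}\label{sec:null}

For a finite subgraph $H$ of $\cG$, let $\partial H$ be the set of its vertices that are incident to an edge not in $H$. In the spirit of~\cite{DT}, we measure the decay of correlations from a vertex $r$ by
\[
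\varphi_r(\cG,x)=\inf_{H\ni r}\ \sum_{v\in\partial H}\langle\sigma_r\sigma_v\rangle_{H,x},
\]
the infimum being over all finite subgraphs containing $r$. We also set
\[
q(G,x)=\frac1{Z(G,x)}\sum_{\gamma\in\cE_0(G)}x(\gamma),
\]
so that~\eqref{eq:main} reads $q(G,x)=1/2$.

\begin{proposition}\label{prop:null}
If $q(G,x)=1/2$, then $\varphi_r(\cG,x)>0$ for some vertex $r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pf}(i), $A^G$ has a nonzero null vector. Its periodic lift $f$ satisfies $A^{\cG}f=0$. Normalize it so that $\max|f|=f(a)=1$ for some terminal $a$. Let $r$ be the vertex of $a$, and let $\Delta$ be the maximal degree of $\cG$.

Take $H\ni r$. If $r\in\partial H$, the sum defining $\varphi_r$ is at least $1$. Otherwise $a$ is a terminal of $H$, and we consider $g=A^H(f|_H)$. The terms of $A^{\cG}f=0$ that are missing from $g$ come from half-circles leading to terminals outside $H$. Hence $g$ is supported on the terminals at vertices of $\partial H$, and $|g|\le\Delta$. By Lemma~\ref{lem:pf}(ii),
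\[
1=f(a)=\sum_b(A^H)^{-1}_{ab}\,g(b)\le\Delta^2\sum_{v\in\partial H}\langle\sigma_r\sigma_v\rangle_{H,x}.\qedhere
\]
\end{proof}

The next identity is Kramers--Wannier duality on the torus.

\begin{lemma}\label{lem:dual}
For every $\beta>0$, we have $q(G,x)\,q(G^*,x^*)=1/4$.
\end{lemma}

\begin{proof}
Let $\eta$ run over four even subgraphs of $G^*$, one in each homology class modulo $2$. We compute $\sum_\eta Z^\eta/Z^\emptyset$ for the model on $G$ in two ways. The map $\sigma\mapsto W(\sigma)$ is two-to-one onto $\cE_0(G^*)$, so by~\eqref{eq:low} the sum equals $1/q(G^*,x^*)$. On the other hand, the high-temperature expansion gives
\[
\frac{Z^\eta}{Z^\emptyset}=\frac1{Z(G,x)}\sum_{\gamma\in\cE(G)}(-1)^{|\gamma\cap\eta|}x(\gamma).
\]
The intersection form of the torus is non-degenerate modulo $2$, so $\sum_\eta(-1)^{|\gamma\cap\eta|}$ is $4$ for $\gamma\in\cE_0(G)$ and $0$ otherwise. The sum therefore equals $4q(G,x)$.
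\end{proof}

\section{The critical temperature}\label{sec:crit}

From now on we write $x_\beta$ and $x^*_\beta$ to show the dependence on $\beta$. The two lemmas below bound $\beta_c$ from either side.

\begin{lemma}\label{lem:upper}
If $\varphi_r(\cG,x_{\beta_0})>0$ for some vertex $r$ of $\cG$, then $\beta_c\le\beta_0$.
\end{lemma}

\begin{proof}
Fix a finite set $\Lambda\ni r$. Let $\phi$ be the wired random-cluster measure, which gives $\omega\subset E_\Lambda$ the weight $2^{k(\omega)}\prod_{e\in\omega}(e^{2\beta J_e}-1)$. Here $k(\omega)$ counts clusters after identifying all vertices outside $\Lambda$. We use two standard facts~\cite[Theorem~3.8 and Section~1.4]{Gri}.
\begin{itemize}
\item (FKG) Increasing events are nonnegatively correlated under $\phi$.
\item (Edwards--Sokal) The event $U$ that $r$ is connected to $\Lambda^c$ has probability $\theta(\beta):=\langle\sigma_r\rangle^+_{\Lambda,\beta}$. For the free measure on a finite graph $H$, defined by the same formula without identifications, $r$ is connected to $v$ with probability $\langle\sigma_r\sigma_v\rangle_{H,x}$.
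\end{itemize}

Let $\omega_e$ be the indicator of $e\in\omega$. Adding $e$ multiplies the weight by at least $(e^{2\beta J_e}-1)/2$, so $\phi(\omega_e=1)\ge x_e$. Let $P_e$ be the event that $\omega\notin U$ and $\omega\cup\{e\}\in U$. The disjoint union $U\cup P_e$ is increasing, and $\omega_e=0$ on $P_e$. By FKG,
\[
\Cov(\omega_e,1_U)=\Cov(\omega_e,1_{U\cup P_e})+\phi(\omega_e=1)\,\phi(P_e)\ge x_e\,\phi(P_e).
\]
Differentiating the weights, we obtain
\[
\theta'(\beta)=\sum_{e\in E_\Lambda}J_e\frac{1+x_e}{x_e}\Cov(\omega_e,1_U)\ge J_{\min}\sum_{e\in E_\Lambda}\phi(P_e).
\]

Now condition on the subgraph $H$ of $\cG$ induced by the vertices of $\Lambda$ that are not connected to $\Lambda^c$. It contains $r$ with probability $1-\theta$. The conditioning does not involve the edges of $H$, and it forces all edges leaving $H$ to be absent from $\omega$. The configuration in $H$ thus follows the free measure. Each $v\in\partial H$ connected to $r$ has an edge $e$ leaving $H$, and $P_e$ occurs for this edge. For $\beta\ge\beta_0$, Griffiths' inequalities then give
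\[
\sum_{e\in E_\Lambda}\phi(P_e)\ge(1-\theta)\,\varphi_r(\cG,x_\beta)\ge(1-\theta)\,\varphi_r(\cG,x_{\beta_0}).
\]
So $\theta'\ge c(1-\theta)$ on $[\beta_0,\infty)$, with $c>0$ independent of $\Lambda$. Integrating and letting $\Lambda$ exhaust $\cG$, we find $m_\beta(r)\ge1-e^{-c(\beta-\beta_0)}>0$ for all $\beta>\beta_0$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\varphi_r(\cG^*,x^*_{\beta_0})>0$ for some vertex $r$ of $\cG^*$, then $\beta_c\ge\beta_0$.
\end{lemma}

\begin{proof}
Suppose that $\beta_c<\beta_1<\beta_0$. By periodicity, $m:=\min_vm_{\beta_1}(v)$ is positive. We show in two steps that $\varphi_r(\cG^*,x^*_{\beta_0})=0$ for every $r$.

\smallskip\noindent
\textsc{Step 1.} \emph{Let $\Lambda$ be finite and $\eta\subset E_\Lambda$. Assume that $\cG$ has $N$ disjoint cycles, each containing a vertex outside $\Lambda$ and an odd number of edges of $\eta$. Then, at $\beta_0$,}
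\begin{equation}\label{eq:LP}
Z^\eta/Z^\emptyset\le e^{-cN},\qquad c=2m^2J_{\min}(\beta_0-\beta_1).
\end{equation}

Let $\langle\cdot\rangle$ and $\langle\cdot\rangle^\eta$ be the measures in $\Lambda$ with $+$ boundary conditions and couplings $J_e$ and $\tau_eJ_e$. Then
\[
\frac{d}{d\beta}\log\frac{Z^\emptyset}{Z^\eta}=\sum_eJ_ed_e,\qquad d_e:=\langle\sigma_e\rangle-\tau_e\langle\sigma_e\rangle^\eta .
\]
Sample $\sigma$ and $\sigma'$ independently from these two measures, and put $t_v=\sigma_v\sigma'_v$. Given $t$, the configuration $\sigma$ follows an Ising measure with $+$ boundary conditions and couplings $J_e(1+\tau_et_e)\ge0$. Hence $\mathbb E[\sigma_e\mid t]\ge0$, and for $e=uv$,
\[
0\le\mathbb E\big[\sigma_e(1-\tau_et_e)(1\pm t_u)\big]
=d_e\pm\big(\langle\sigma_u\rangle^\eta\langle\sigma_v\rangle-\tau_e\langle\sigma_u\rangle\langle\sigma_v\rangle^\eta\big).
\]
In particular $d_e\ge0$. For $\beta\ge\beta_1$ we have $\langle\sigma_v\rangle\ge m$, and therefore
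\[
d_e\ge m^2\,|h_u-\tau_eh_v|,\qquad\text{where } h_v=\langle\sigma_v\rangle^\eta/\langle\sigma_v\rangle .
\]
Go around one of the $N$ cycles, starting from a vertex outside $\Lambda$, where $h=1$. Multiply each $h_v$ by the product of the signs $\tau_e$ met so far. The resulting sequence runs from $1$ to $-1$, and its increments have moduli $|h_u-\tau_eh_v|$. So the $d_e$ along the cycle sum to at least $2m^2$.

Thus $\log(Z^\emptyset/Z^\eta)$ vanishes at $\beta=0$, is nondecreasing, and has derivative at least $2m^2J_{\min}N$ for $\beta\ge\beta_1$. This proves~\eqref{eq:LP}.

\smallskip\noindent
\textsc{Step 2.} \emph{The choice of a subgraph of $\cG^*$.}
Let $\ell$ exceed the diameter of every face of $\cG$, and let $B$ be the closed disc of radius $(N+1)\ell$ centered at $r$. Let $\Lambda$ consist of the vertices of $\cG$ in $B$, together with the finite components left when these vertices are deleted. Then $\Lambda$ is finite, and every other vertex is joined to infinity by a path avoiding $\Lambda$. Let $H\ni r$ be the subgraph of $\cG^*$ formed by the edges of $E_\Lambda$.

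An even subgraph of $H$ equals $W(\sigma)$ for a unique $\sigma$ that is $+1$ near infinity. The paths just mentioned show that this $\sigma$ is $+1$ everywhere outside $\Lambda$. So $W$ is a bijection from the configurations in $\Lambda$ onto $\cE(H)$. By~\eqref{eq:high} and~\eqref{eq:low},
\begin{equation}\label{eq:KW}
\langle\sigma_r\sigma_b\rangle_{H,x^*}=Z^\eta/Z^\emptyset\qquad\text{for every }\eta\in\cE_{rb}(H),
\end{equation}
and the left-hand side is zero if there is no such $\eta$.

Let $b\in\partial H$. The boundary of the face $b$ meets both $\Lambda$ and $\Lambda^c$, so it contains an edge $uw$ with $u\in\Lambda$ and $w\notin\Lambda$. Necessarily $u\in B$ and $w\notin B$. The first of these facts gives $|\partial H|=O(N^2)$.

For $1\le k\le N$, the annulus $\{z:k\ell<|z-w|<(k+1)\ell\}$ contains a cycle of $\cG$ surrounding $w$: take one in the boundary of the union of the closed faces that meet the closed inner disc. These $N$ cycles are disjoint. Each surrounds $b$ but not $r$, since $w\notin B$, and so contains an odd number of edges of any $\eta\in\cE_{rb}(H)$. Each also meets the path from $w$ to infinity that avoids $\Lambda$. Step~1 therefore applies, and~\eqref{eq:KW} gives
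\[
\varphi_r(\cG^*,x^*_{\beta_0})\le\sum_{b\in\partial H}\langle\sigma_r\sigma_b\rangle_{H,x^*_{\beta_0}}\le O(N^2)\,e^{-cN}.
\]
It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\beta\to0$, we have $x_\beta\to0$, so $q(G,x_\beta)\to1$. As $\beta\to\infty$, we have $x^*_\beta\to0$, so $q(G,x_\beta)\to1/4$ by Lemma~\ref{lem:dual}. By continuity, \eqref{eq:main} has a solution in $(0,\infty)$.

Let $\beta_0$ be any solution. By Lemma~\ref{lem:dual}, $q(G,x_{\beta_0})=q(G^*,x^*_{\beta_0})=1/2$. Proposition~\ref{prop:null}, applied to $(\cG,x_{\beta_0})$ and to $(\cG^*,x^*_{\beta_0})$, provides the hypotheses of Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Hence $\beta_0=\beta_c$.
\end{proof}

\end{document}
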